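# The free wreath product formula for quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banica and Bichon proved that the quantum automorphism group of their product of coloured graphs is a free wreath product. We find the necessary and sufficient condition for this formula to hold for lexicographic products of finite tracial quantum graphs. Both vertex algebras may be noncommutative, and the edges may be directed and weighted. For classical coloured digraphs we also give the formula that holds when the condition fails, and we decompose the quantum automorphism group of an arbitrary graph along its modules. Finally, we compute the character law of every free inhomogeneous wreath product of quantum permutation groups. This determines exactly when the convolution formula conjectured by Banica and Bichon is true.

## 1. Introduction

### Previous results

Banica and Bichon [BB, Theorems 6.1 and 7.1], extending [Bi], proved
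$$\operatorname{Qut}(Y[X])=\operatorname{Qut}(X)\wr_*\operatorname{Qut}(Y)\tag{1}$$
when $X$ and $Y$ have no colour in common, or when they share only the colour "non-edge" and $X$ is connected. Here $Y[X]$, which they write $X*Y$, has a copy of $X$ at each vertex of $Y$. They also conjectured, under homogeneity assumptions, that the law $\mu$ of the main character satisfies
$$\mu(G\wr_*H)=\mu(G)\boxtimes\mu(H).\tag{2}$$

The strongest later results known to me are the following.

* For classical simple graphs, (1) holds exactly under Sabidussi's conditions [Sa]. This is due to Chassaniol [Ch] for regular graphs, and to Árnadóttir, van Dobben de Bruyn, Kar, Roberson and Zeman [ADKRZ] in general.
* Free wreath products over noncommutative vertex algebras were constructed in [FP, TW, FT]. Fima and Pittau [FP] obtain a version of (1) after *imposing* on the left side the relation that the copies of $X$ be preserved.
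* Free inhomogeneous wreath products were introduced in [DFKRZ] and applied to connected and biconnected components, provided that quantum isomorphic pieces are isomorphic.
* Tarrago and Wahl [TW] proved (2) when $G$ and $H$ are both transitive.

### The main theorem

A *quantum set* is a C\*-algebra $M=\bigoplus_{i=1}^m M_{n_i}(\mathbb C)$ with the trace $\psi=\bigoplus n_i\operatorname{Tr}$. It is a Hilbert space for $\langle x,y\rangle=\psi(x^*y)$. The space $\mathcal L(M)$ of linear operators on $M$ has the *Schur product*
$$|a\rangle\langle b|\bullet|a'\rangle\langle b'|=|aa'\rangle\langle bb'|,$$
with unit $J=|1\rangle\langle1|$. We write $I$ for the identity operator and $L_p,R_p$ for left and right multiplication by $p$.

A *quantum graph* is a pair $X=(M,d)$, where $d\in\mathcal L(M)$ is *loopless*: $I\bullet d=d\bullet I=0$. Nothing else is assumed about $d$. The irreflexive quantum graphs of [MRV] are included. We call $X$ *classical* if $M=\mathbb C^n$. Then $d$ is any matrix with zero diagonal, so these are the coloured digraphs of [BB].

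The lexicographic product of $Y=(N,d_Y)$ and $X=(C,d_X)$ is (compare [SM])
$$Y[X]=(N\otimes C,\ d_Y\otimes J+I\otimes d_X).$$
For $X=(M,d)$ and $\lambda\in\mathbb C$, put $X^\lambda=(M,d-\lambda(J-I))$. We say that $(M,d)$

* is *disconnected* if $d$ commutes with $L_p$ and $R_p$ for some projection $p\ne0,1$;
* *has twins* if the ranges of $d$ and $d^*$ generate a proper unital \*-subalgebra of $M$.

For simple graphs these words have their usual meanings.

**Theorem A.** *Let $X=(C,d_X)$ and $Y=(N,d_Y)$ be quantum graphs. The canonical inclusion $\operatorname{Qut}(X)\wr_*\operatorname{Qut}(Y)\subset\operatorname{Qut}(Y[X])$ is an equality if and only if there is no $\lambda\in\mathbb C$ such that $X^\lambda$ is disconnected and $Y^\lambda$ has twins.*

*If such a $\lambda$ exists, it is unique, and $\operatorname{Qut}(Y[X])$ preserves $N_\lambda\otimes1$. Here $N_\lambda$ is the unital \*-algebra generated by the ranges of $d_{Y^\lambda}$ and its adjoint.*

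For classical graphs an obstructing $\lambda$ must be a colour of both factors, so both theorems of [BB] are special cases. For simple graphs only $\lambda=0,1$ can occur, and we recover [ADKRZ]. Theorem A is new for noncommutative vertex algebras, and already for classical directed or coloured graphs. The ordinary automorphism groups in the latter case were treated in [DM].

The proof in [ADKRZ] uses divisibility properties of triangle counts, which are not integers for quantum graphs. We use a rank-one perturbation argument and a comparison of Perron–Frobenius growth rates instead.

### Arbitrary classical graphs

Let $H\subset S_n^+$ have magic unitary $v$, and let $(G_a)_{a\le n}$ be quantum permutation groups, constant on the orbits of $H$. The free inhomogeneous wreath product $(G_a)_a\wr_*H$ of [DFKRZ] has the universal C\*-algebra generated by $C(H)$ and a copy $x\mapsto x^{(a)}$ of each $C(G_a)$, with $[x^{(a)},v_{ab}]=0$. Its magic unitary is $(u^{(a)}_{ij}v_{ab})$.

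A *module* of a classical graph is a nonempty vertex set $S$ such that $d_{zi}=d_{zj}$ and $d_{iz}=d_{jz}$ for all $i,j\in S$ and $z\notin S$. A partition of $Z$ into modules $X_a$ has a quotient graph $Y$, and we write $Z=Y[X_a]$. Every graph with at least two vertices has a canonical partition into proper modules, its *Gallai partition*, recalled in §4. The quotient is monochromatic, a linear order, or has only trivial modules.

**Theorem B.** *The following hold for classical coloured digraphs.*

1. *Quantum isomorphisms preserve Gallai partitions.*
2. *Let $Z=Y[X_a]$ be the Gallai partition. Choose one block in each quantum isomorphism class, and let $X_a^\circ$ be the one representing $X_a$. Define $H\subset\operatorname{Qut}(Y)$ by $v_{ab}=0$ for $X_a^\circ\ne X_b^\circ$. Then $\operatorname{Qut}(Z)$ is monoidally equivalent to $(\operatorname{Qut}X_a^\circ)_a\wr_*H$, with the same law of the main character. If quantum isomorphic blocks are isomorphic, the two quantum groups are isomorphic.*
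3. *Suppose (1) fails, with obstruction $\lambda$. Let $\bar Y$ be the quotient of $Y$ by the twin classes $T$ of $Y^\lambda$, and let $H\subset \operatorname{Qut}(\bar Y)$ be the subgroup preserving the sizes $|T|$. Writing $tX$ for $t$ disjoint copies of $X$,*
$$\operatorname{Qut}(Y[X])=\big(\operatorname{Qut}(|T|X^\lambda)\big)_T\wr_*H.$$

I do not claim part 1 as new for simple graphs. There the two-dimensional Weisfeiler–Leman algorithm detects maximal modules [HLPR], and quantum isomorphisms respect its output [LMR]. The Markov chain proof in §4 covers all coloured digraphs.

### Character laws

**Theorem C.** *Let $H\subset S_n^+$ have orbits $\Omega_1,\dots,\Omega_r$, and put $\eta_i=\sum_{a\in\Omega_i}v_{aa}$. Attach to $\Omega_i$ a quantum permutation group $G_i$ with main character $\chi_i$. The main character of the free inhomogeneous wreath product has the same moments as*
$$\chi_1\eta_1+\dots+\chi_r\eta_r$$
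*in $C(G_1)*\dots*C(G_r)*C(H)$, with the free product of the Haar states.*

*In particular, (2) holds if and only if $H$ is transitive or $G$ is trivial.*

The convolution formula of [TW] is the case $r=1$ with $G_1$ transitive. By iteration, Theorems B and C compute the spectral measure of any coloured digraph from the joint laws of the orbit characters of its vertex-coloured Gallai quotients.

## 2. Preliminaries

### Schur calculus

Put $\bar f(x)=f(x^*)^*$ for $f\in\mathcal L(M)$. Send $|a\rangle\langle b|$ to $a\otimes\bar b$, where $\bar b$ is the entrywise conjugate. This identifies $\mathcal L(M)$, with product $\bullet$ and involution $f\mapsto\bar f$, with the C\*-algebra $M\otimes M$. We write $\preceq$ for its order and call its projections *Schur projections*. The functional $\tau(f)=\langle1,f1\rangle$ is a faithful trace on it, and
$$\operatorname{Tr}(f^*g)=\tau(\bar f\bullet g).\tag{3}$$
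The operator adjoint $f\mapsto f^*$ is a conjugate-linear automorphism of this C\*-algebra.

The identification sends $f$ to its Choi matrix, normalised on each block. Hence $I$ is a Schur projection, and $f\succeq0$ if and only if $f$ is completely positive. In particular $f,g\succeq0$ implies $fg\succeq0$.

For projections $p,q\in M$,
$$|p\rangle\langle q|\bullet f=L_pfL_q,\qquad f\bullet|p\rangle\langle q|=R_pfR_q.$$
Put $p'=1-p$ and $K_p=|p\rangle\langle p'|+|p'\rangle\langle p|$. Then
$$f\text{ commutes with }L_p\text{ and }R_p\iff K_p\bullet f=f\bullet K_p=0.\tag{4}$$
Moreover
$$K_p\bullet K_q\neq0\qquad\text{if }p,q\notin\{0,1\}.\tag{5}$$
Indeed, the trace of this product is $2\psi(pq)\psi(p'q')+2\psi(pq')\psi(p'q)$. If it vanishes, then one of $pq,p'q'$ and one of $pq',p'q$ vanish. This forces one of $p,p',q,q'$ to vanish.

We use the Perron–Frobenius theorem of [EH]. A positive map $b$ on a finite-dimensional C\*-algebra has a nonzero positive eigenvector for its spectral radius. If $b$ is *irreducible*, meaning $\langle p',bp\rangle\ne0$ for all projections $p\ne0,1$, then the spectral radius is an algebraically simple eigenvalue. In that case $b$ and $b^*$ have invertible positive eigenvectors for it.

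### Quantum automorphisms

A *quantum automorphism* of $(M,d)$ over a unital C\*-algebra $D$ is a unital \*-homomorphism $\alpha:M\to M\otimes D$ with
$$(\psi\otimes\mathrm{id})\alpha=\psi(\cdot)1,\qquad \alpha d=(d\otimes\mathrm{id})\alpha.$$
Its matrix $u$ is unitary. Indeed, $u^*u=1$ by invariance of $\psi$. In a self-adjoint orthonormal basis the entries of $u$ are self-adjoint, so the projection $uu^*$ has diagonal sum $\dim M$ and equals $1$.

The universal $D$ is $C(\operatorname{Qut}(M,d))$; see [Wa, FP]. The operators commuting with $\alpha$ include $I,J,d$. They are closed under composition, $*$ and $f\mapsto\bar f$. They are also closed under $\bullet$, because $f\bullet g=m(f\otimes g)m^*$, where $m$ is the multiplication of $M$.

We use the definition of the free wreath product in [FT], which is Bichon's when $N$ is commutative. The algebra $C(\operatorname{Qut}X\wr_*\operatorname{Qut}Y)$ is the universal $D$ equipped with

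* a quantum automorphism $\beta$ of $Y$ over $D$, and
* a quantum automorphism $\gamma$ of $X$ over $D_1=\beta(N)'\cap(N\otimes D)$.

Its comultiplication makes $\alpha(n\otimes x)=\beta(n)\gamma(x)\in N\otimes C\otimes D$ a coaction. The next lemma is essentially the result of [FP] mentioned above.

**Lemma 1.** *The free wreath product is the subgroup of $\operatorname{Qut}(Y[X])$ defined by commutation with $I\otimes J$.*

*Proof.* Let $\alpha$ be a trace-preserving unital \*-homomorphism commuting with $I\otimes J$. It preserves the range $N\otimes1$ of this operator. Put $\beta(n)=\alpha(n\otimes1)$ and $\gamma(x)=\alpha(1\otimes x)$. Their images commute, so $\gamma$ takes values in $C\otimes D_1$. Commutation with $I\otimes J$ says that $\gamma$ preserves the trace of $C$. Conversely, every such trace-preserving pair gives such an $\alpha$.

The formula $\alpha(n\otimes x)=\beta(n)\gamma(x)$ shows that $\alpha$ commutes with $I\otimes d_X$ exactly when $\gamma$ commutes with $d_X$. Likewise $\alpha$ commutes with $d_Y\otimes J$ exactly when $\beta$ commutes with $d_Y$. Since $I\otimes d_X=(I\otimes J)\bullet d_{Y[X]}$, these two conditions together are equivalent to commutation with $d_{Y[X]}$. ∎

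## 3. Proof of Theorem A

Let $Z=Y[X]$, and let $\mathcal A\subset\mathcal L(N\otimes C)$ be the algebra of operators commuting with the action of $\operatorname{Qut}(Z)$. By Lemma 1, formula (1) holds if and only if $I\otimes J\in\mathcal A$.

Consider pairs $c=(c_Y,c_X)$ of loopless operators on $N$ and $C$, with componentwise operations. Let $\mathcal C$ be the smallest linear space of such pairs that contains $\mathbf 1=(J-I,J-I)$ and $d=(d_Y,d_X)$, and is closed under $\bullet$, $*$ and $c\mapsto\bar c$. It is a finite-dimensional C\*-algebra for the Schur operations, with unit $\mathbf 1$. The map
$$c\mapsto c_Z=c_Y\otimes J+I\otimes c_X$$
respects all three operations, so $c_Z\in\mathcal A$ for all $c\in\mathcal C$. Our task is to separate the two summands of $c_Z$ inside $\mathcal A$.

Let $F\subset N\otimes C$ be the fixed-point algebra of the action. It is stable under $\mathcal A$. Put $F_X=\{x\in C:1\otimes x\in F\}$. This is a unital \*-subalgebra of $C$, and
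$$J\otimes|x\rangle\langle x'|\in\mathcal A\qquad(x,x'\in F_X).\tag{6}$$

### Separating degrees

**Lemma 2.** *For every $c\in\mathcal C$ we have $c_XF_X\subset F_X$.*

*Proof.* By linearity we may assume $c=c^*$. Since
$$c_Z(1\otimes x)=\psi(x)\,c_Y1\otimes1+1\otimes c_Xx,$$
it suffices to show that $c_Y1\otimes1\in F$.

Write $1_N=\sum_ty_t$ with $c_Yy_t=ty_t$, where $t$ runs over distinct real numbers. Then $c_Z(y_t\otimes x)=y_t\otimes(c_X+tJ)x$. The space $\mathcal K=\operatorname{span}\{c_X^n1:n\ge0\}$ is invariant under each self-adjoint operator $c_X+tJ$.

As in the Aronszajn–Donoghue theory of rank-one perturbations, the restrictions to $\mathcal K$ have pairwise disjoint spectra. To check this, let $x,x'\in\mathcal K$ be eigenvectors for $t\ne t'$ with a common eigenvalue. Then $(t-t')\langle x,1\rangle\langle1,x'\rangle=0$, so one of them is orthogonal to $1$. It is then an eigenvector of $c_X$, hence orthogonal to all of $\mathcal K$. This is absurd.

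Choose a polynomial $P$ taking the value $t$ on the spectrum of $(c_X+tJ)|_{\mathcal K}$, for every $t$. Then
$$c_Y1\otimes1=\sum_t ty_t\otimes1=P(c_Z)(1\otimes1)\in F.\qquad∎$$

### Separating a colour by its growth rate

Say that a Schur projection $e\in\mathcal C$ *splits* if $|p\rangle\langle p'|\preceq e_X$ for some projection $p\ne0,1$ in $C$.

**Lemma 3.** *If $e$ does not split, then $I\otimes e_X\in\mathcal A$.*

*Proof.* We construct a positive map preserving $\mathcal A$ whose iterates grow faster on $e_Y\otimes J$ than on $I\otimes e_X$. It is a weighted form of Gallai's forcing relation on edges [Ga].

*Step 1: weights.* Let $b=J-e_X^*$, so $b\succeq I$. If $\langle p',bp\rangle=0$, then $|p'\rangle\langle p|\preceq e_X^*$ by (3). Since $e$ does not split, $b$ is irreducible. Let $\rho\ge1$ be its spectral radius. Choose invertible positive $\xi,\zeta\in C$ with
$$b\xi=\rho\xi,\qquad b^*\zeta=\rho\zeta,\qquad\langle\zeta,\xi\rangle=1.$$
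The spectral idempotent $\omega=|\xi\rangle\langle\zeta|$ is a polynomial in $b$. By Lemma 2, $b$ and $b^*$ preserve $F_X$. As $\xi$ and $\zeta$ are multiples of $\omega1$ and $\omega^*1$, they lie in $F_X$.

Put
$$\sigma_\pm=|\zeta^{\pm1/2}\rangle\langle\xi^{\pm1/2}|,\qquad w=\sigma_-\bullet e_X\bullet\sigma_+,\qquad a=J-I-e_Y^*.$$
The operators $\sigma_\pm$ are Schur inverses of each other. By (6), $\mathcal A$ contains
$$W=(J\otimes\sigma_-)\bullet e_Z\bullet(J\otimes\sigma_+)=e_Y\otimes J+I\otimes w$$
and
$$B=J\otimes J-e_Z^*=a\otimes J+I\otimes b.$$
Define linear maps on $\mathcal L(N\otimes C)$ and on $\mathcal L(C)$ by
$$\Phi(f)=Bf^\natural+f^\natural B,\quad f^\natural=W\bullet f\bullet\bar W,$$
$$\varphi(x)=bx^\natural+x^\natural b,\quad x^\natural=w\bullet x\bullet\bar w.$$
Both preserve $\preceq$, and $\Phi(\mathcal A)\subset\mathcal A$.

*Step 2: the spectral radius $r$ of $\varphi$ is less than $2\rho$.* Take $0\ne x\succeq0$ with $\varphi(x)=rx$. The functional
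$$\ell(g)=\langle\zeta,g\xi\rangle=\tau(\sigma_+\bullet g\bullet\sigma_+)$$
is positive and faithful for the Schur structure. With $y=\sigma_+\bullet x\bullet\sigma_+$, we have
$$r\ell(x)=2\rho\,\ell(x^\natural)=2\rho\,\tau(e_X\bullet y\bullet e_X)\le2\rho\,\tau(y)=2\rho\,\ell(x).$$
Suppose $r=2\rho$. Then $y=e_X\bullet y\bullet e_X$, so $x=x^\natural$ and $bx+xb=2\rho x$. The eigenvalues of $g\mapsto bg+gb$ are the sums of two eigenvalues of $b$, with multiplicity. So $2\rho$ is a simple eigenvalue, and $x$ is a nonzero multiple of $\omega$. But $\omega$ is Schur invertible, while $x^\natural$ is not, because $e_X\ne J$. Hence $r<2\rho$.

*Step 3: the partial trace $\iota=\operatorname{Tr}\otimes\mathrm{id}$ satisfies $\iota\Phi=\varphi\iota$.* Let $f=y\otimes x$. Then $f^\natural$ is a sum of four elementary tensors, with first legs $s\bullet y\bullet t$ for $s,t\in\{I,e_Y\}$. Since $a^*=J-I-e_Y$, formula (3) gives
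$$\operatorname{Tr}\big(a(s\bullet y\bullet t)\big)=\tau(a^*\bullet s\bullet y\bullet t)=0.$$
So the summand $a\otimes J$ of $B$ contributes nothing to $\iota\Phi(f)$, on either side. Also $\operatorname{Tr}(s\bullet y\bullet t)=\tau(I\bullet s\bullet y\bullet t)$ equals $\operatorname{Tr}y$ if $s=t=I$, and vanishes otherwise. Therefore $\iota\Phi(f)=\operatorname{Tr}(y)\varphi(x)$.

*Step 4: separation.* Let $P=I\otimes e_X$ and $Q=e_Y\otimes J$, and put
$$f_n=(2\rho)^{-n}\Phi^n(J\otimes\omega)\in\mathcal A.$$
By Steps 2 and 3, $\iota(f_n)\to0$. Hence $\tau(P\bullet f_n)=\operatorname{Tr}(e_X^*\iota(f_n))\to0$.

On the other hand, $(e_Y\otimes\omega)^\natural=e_Y\otimes\omega$ and $B\succeq I\otimes b$. Thus $\Phi(e_Y\otimes\omega)\succeq2\rho\,e_Y\otimes\omega$. By induction,
$$f_n\succeq e_Y\otimes\omega\succeq\delta Q$$
for some $\delta>0$ independent of $n$.

Let $E$ be the $\tau$-preserving conditional expectation onto the Schur subalgebra $\mathcal A$. By (3), it is the Hilbert–Schmidt orthogonal projection. From $f_n=Ef_n\succeq\delta EQ\succeq0$ we get $\langle P,EQ\rangle=\tau(P\bullet EQ)=0$. Since $P+Q\in\mathcal A$ and $P\perp Q$,
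$$\|EQ\|_2^2=\langle P+Q,EQ\rangle=\langle P+Q,Q\rangle=\|Q\|_2^2.$$
Thus $Q\in\mathcal A$, and so $P\in\mathcal A$. ∎

### Directed splittings

**Lemma 4.** *If $e$ splits and $e\bullet e^*=0$, then $I\otimes J\in\mathcal A$.*

*Proof.* Write $e_X=|p\rangle\langle q|+f$, where $q=1-p$ and $p,q\ne0$. Put $g=e-e^*$. The Schur projections $I,K_p,f,f^*$ are mutually orthogonal. By (4), the positive elements $f1$ and $f^*1$ commute with $p$. Applying the positive map $J-I-K_p-f-f^*$ to $1$ gives
$$f1+f^*1\le(\psi(p)-1)p+(\psi(q)-1)q.$$
Consequently the self-adjoint element
$$g_X1=\psi(q)p-\psi(p)q+f1-f^*1$$
commutes with $p$. It is at least $\psi(q)-\psi(p)+1$ on $p$, and at most $\psi(q)-\psi(p)-1$ on $q$. So $p$ is one of its spectral projections, and $p,q\in F_X$ by Lemma 2.

By (6), $\mathcal A$ contains
$$V=g_Z\bullet(J\otimes|p\rangle\langle q|)=(I+g_Y)\otimes|p\rangle\langle q|.$$
Since $g_Y$ is skew-adjoint, $I+g_Y$ is invertible. The range projection of $V$ is therefore $\Pi=I\otimes\pi$, where $\pi=|p\rangle\langle p|/\psi(p)$, and it belongs to $\mathcal A$.

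Next, $\Pi g_Z\Pi$ differs from $\psi(p)\,g_Y\otimes\pi$ by a multiple of $\Pi$. Hence $g_Y\otimes\pi\in\mathcal A$, and so $(I+g_Y)^{-1}\otimes\pi\in\mathcal A$. Multiplying by $V$ gives $I\otimes|p\rangle\langle q|\in\mathcal A$. Taking adjoints and products, we get $I\otimes|x\rangle\langle y|\in\mathcal A$ for all $x,y\in\{p,q\}$. These four operators add up to $I\otimes J$. ∎

### Failure of (1) produces an obstruction

Assume $I\otimes J\notin\mathcal A$, and let
$$\mathcal I=\{c\in\mathcal C:I\otimes c_X\in\mathcal A\}.$$
For $c,\tilde c\in\mathcal C$ we have $(I\otimes c_X)\bullet\tilde c_Z=I\otimes(c\bullet\tilde c)_X$, and similarly on the other side. So $\mathcal I$ is a two-sided Schur ideal, and it is stable under $*$. Thus $\mathcal I=(\mathbf1-z)\bullet\mathcal C$ for a central Schur projection $z=z^*$. Our assumption says that $z\ne0$.

By Lemma 3, every nonzero Schur projection $e\preceq z$ in $\mathcal C$ splits. By Lemma 4, it satisfies $e\bullet e^*\ne0$. We deduce that $z\bullet\mathcal C=\mathbb Cz$ in three steps.

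1. The automorphism $*$ preserves every simple summand of $z\bullet\mathcal C$. Otherwise the unit $e$ of some summand would satisfy $e\bullet e^*=0$.
2. Each summand is one-dimensional. On a summand $M_k(\mathbb C)$, the conjugate-linear automorphism $*$ is conjugation by an antiunitary $U$. If $k\ge2$, the complex quadratic form $x\mapsto\langle Ux,x\rangle$ vanishes at some $x\ne0$. The projection $e$ onto $\mathbb Cx$ would then satisfy $e\bullet e^*=0$.
3. There is only one summand. The unit $e=e^*$ of a summand splits, so $K_p\preceq e_X$ for some $p\ne0,1$. By (5), two such units cannot be orthogonal.

Therefore $z\bullet d=d\bullet z=\lambda z$ for some scalar $\lambda$. Since $K_p\preceq z_X$ for some $p\ne0,1$, the graph $X^\lambda$ is disconnected by (4).

Also $d-\lambda\mathbf1\in\mathcal I$, so $\mathcal A$ contains $d_{Y^\lambda}\otimes J$ and its adjoint. Their ranges are invariant under the action. So is the unital \*-algebra $N_\lambda\otimes1$ that they generate, and hence the orthogonal projection onto it lies in $\mathcal A$. If $N_\lambda=N$, this projection would be a nonzero multiple of $I\otimes J$. Thus $N_\lambda\neq N$, that is, $Y^\lambda$ has twins.

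For uniqueness, suppose that $X^\lambda$ and $X^\nu$ are disconnected by $p$ and $q$. Then
$$\lambda K_p\bullet K_q=K_p\bullet d_X\bullet K_q=\nu K_p\bullet K_q,$$
and $\lambda=\nu$ by (5).

### An obstruction makes (1) fail

We have $Y[X]^\lambda=Y^\lambda[X^\lambda]$, and the shift by $\lambda$ does not change quantum automorphisms. So assume $\lambda=0$.

There is an automorphism $\theta\ne\mathrm{id}$ of $N$ fixing the proper subalgebra $N_0$ pointwise. If $N_0'\cap N$ contains a unitary not central in $N$, conjugate by it. Otherwise $N_0$ maps onto every simple summand of $N$. Since $N_0\ne N$, two of these irreducible representations of $N_0$ are equivalent, and we exchange the two summands by this equivalence. In both cases $\theta$ is unitary and fixes the ranges of $d_Y$ and $d_Y^*$. Hence $\theta d_Y=d_Y=d_Y\theta$.

Let $p_0$ disconnect $X$, and put $p_1=1-p_0$. Let $\varepsilon_{ij}$, for $i,j\in\{0,1\}$, be the matrix units of $M_2(\mathbb C)$. Put $s=\varepsilon_{01}+\varepsilon_{10}$ and $U=\sum_i1\otimes p_i\otimes s^i$. Then
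$$\alpha(n\otimes x)=U\big(n\otimes x\otimes\varepsilon_{00}+\theta(n)\otimes x\otimes\varepsilon_{11}\big)U^*$$
is a unital \*-homomorphism, with matrix
$$u=\sum_{i,j,l\in\{0,1\}}\theta^l\otimes L_{p_i}R_{p_j}\otimes s^i\varepsilon_{ll}s^j.$$
This matrix commutes with $I\otimes d_X$. Moreover
$$L_{p_i}R_{p_j}J=\delta_{ij}|p_i\rangle\langle1|,\qquad JL_{p_i}R_{p_j}=\delta_{ij}|1\rangle\langle p_i|.$$
It follows that multiplication by $u$, on either side, fixes both $d_Y\otimes J\otimes1$ and $J\otimes J\otimes1$. So $\alpha$ is a quantum automorphism of $Z$.

The $\varepsilon_{00}$-coefficient of $\alpha(n\otimes1)$ is $n\otimes p_0+\theta(n)\otimes p_1$. This is not in $N\otimes1$ when $\theta(n)\ne n$. Hence $I\otimes J\notin\mathcal A$, and Theorem A is proved. ∎

**Example.** Let $X=(M_2(\mathbb C),\operatorname{Ad}\operatorname{diag}(1,-1))$, and let $Y$ be two isolated points. Every ordinary automorphism of $Y[X]$ preserves the centre $N\otimes1$, so the ordinary wreath product formula holds. But $X$ is disconnected and $Y$ has twins, so (1) fails. For quantum graphs, unlike simple graphs, the quantum criterion differs from the ordinary one.

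## 4. Proof of Theorem B

All graphs in this section are classical. A *quantum isomorphism* from $Z$ to $\tilde Z$ over $D$ is a magic unitary $u$ over $D$ with $du=u\tilde d$. The graphs are *quantum isomorphic* if one exists with $D\ne0$.

For a magic unitary $u$ and scalar matrices $f,\tilde f$,
$$fu=u\tilde f\iff u_{ij}u_{kl}=0\text{ whenever }f_{ik}\ne\tilde f_{jl}.\tag{7}$$
Indeed, $(fu-u\tilde f)_{il}=\sum_{j,k}(f_{ik}-\tilde f_{jl})u_{ij}u_{kl}$. Multiplying by $u_{ij}$ on the left and $u_{kl}$ on the right isolates one term.

We say that $u$ *preserves* two given partitions if $Ru=u\tilde R$, where $R,\tilde R$ are the 0–1 matrices of the equivalence relations.

### The Gallai partition

We recall the construction from [Ga, ER]. Let $V$ be the vertex set, with $|V|\ge2$. Colour each pair $i\ne j$ by $c(i,j)=(d_{ij},d_{ji})$, and give the diagonal a separate colour. Let $A_k$ be the indicator matrix of the off-diagonal colour $k$.

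*Split case.* Suppose $c$ is constant, equal to $k$, on $S\times(V\setminus S)$ for some $\emptyset\ne S\subsetneq V$. By (5), $k$ is unique up to reversal. The blocks are the strong components of the digraph $J-A_k$. Between two components, all pairs in at least one direction have colour $k$. So the blocks are modules, and the quotient is monochromatic or a linear order.

*Non-split case.* The blocks are the maximal proper modules. They cover $V$, and they are disjoint. For if two distinct ones $S,T$ met, their union would be a module, hence equal to $V$. Choose $a\in S\setminus T$ and $b\in T\setminus S$. Then $c(s,t)=c(a,t)=c(a,b)$ for all $s\in S$ and $t\notin S$, which is the split case.

### Proof of part 1

Fix a quantum isomorphism $u$ over $D\ne0$. The pairs $(f,\tilde f)$ with $fu=u\tilde f$ form a finite-dimensional algebra containing $(I,I)$ and $(J,J)$. By (7), it is closed under transposition and under entrywise functions of finitely many of its elements. In particular it contains every $(A_k,\tilde A_k)$. Each entry of a pair determines the other.

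The support of $(J-A_k)^{|V|}$ is the reachability relation of $J-A_k$. So the two graphs split in the same colours. In the split case $u$ preserves mutual reachability, which defines the Gallai partition.

Suppose neither graph splits. For $a\in V$, consider the Markov chain on $V\setminus\{a\}$ that moves from $z$ to a uniformly chosen $b$ with $c(z,b)\ne c(z,a)$. The choice $b=z$ is always allowed, and $b=a$ never is.

A set $S\subset V\setminus\{a\}$ is closed for this chain if and only if $V\setminus S$ is a module. Hence the complement of the Gallai block of $a$ is the least nonempty closed set. It is therefore the unique recurrent class, and it is aperiodic.

Start the chain from counting measure, and let $T_n(a,b)$ be the mass at $b$ at time $n$. Then
$$T_0=J-I,\qquad T_{n+1}=\sum_k(T_n\bullet\Theta\bullet A_k^t)(J-A_k),$$
where $\Theta$ is obtained by inverting the nonzero entries of $\sum_kA_k^t\bullet\big(J(J-A_k^t)\big)$. These operations give $T_nu=u\tilde T_n$ for all $n$. The limit of $T_n$ exists and has support $J-R$. Passing to limits and then to supports gives $Ru=u\tilde R$. ∎

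### Proof of parts 2 and 3

The following extends Lemmas 6.1 and 6.2 of [BB] to unequal blocks.

**Lemma 5.** *A quantum isomorphism $u$ from $Y[X_a]$ to $\tilde Y[\tilde X_b]$ over $D$ that preserves the partitions is the same as a quantum isomorphism $v$ from $Y$ to $\tilde Y$, together with a quantum isomorphism from $X_a$ to $\tilde X_b$ over $v_{ab}Dv_{ab}$ for every $a,b$.*

*Suppose $\operatorname{Qut}(Y[X_a])$ preserves the partition and quantum isomorphic blocks are isomorphic. Then it equals $(\operatorname{Qut}X_a)_a\wr_*H$, where $H\subset\operatorname{Qut}(Y)$ is the subgroup preserving the isomorphism types of the blocks.*

*Proof.* The equation $Ru=u\tilde R$ says that all row and column sums of the $(a,b)$ block of $u$ have a common value $v_{ab}$. Thus $u$ is magic and preserves the partitions exactly when $v$ is magic and each block is magic with unit $v_{ab}$.

Now examine the relations (7) for $d,\tilde d$. Take $i\in X_a$, $k\in X_{a'}$, $j\in\tilde X_b$ and $l\in\tilde X_{b'}$.

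* If $a=a'$ and $b=b'$, they say that the block is a quantum isomorphism.
* If exactly one of these equalities holds, they are automatic, since $u_{ij}\le v_{ab}$ and $u_{kl}\le v_{a'b'}$.
* If neither holds, they are equivalent to $v_{ab}v_{a'b'}=0$ whenever $(d_Y)_{aa'}\ne(d_{\tilde Y})_{bb'}$. One direction follows by summing over $j,l$, and the other from the same inequalities.

This proves the first assertion.

For the second, identify isomorphic blocks with one fixed model. By the first assertion, $v_{ab}=0$ unless $X_a=X_b$. Put $u^{(a)}_{ij}=\sum_{b:X_b=X_a}u_{(a,i),(b,j)}$. The matrix $u^{(a)}$ is a sum of quantum automorphisms of $X_a$ in orthogonal corners whose units add up to $1$. So it is a quantum automorphism of $X_a$ commuting with the $a$-th row of $v$, and $u_{(a,i),(b,j)}=u^{(a)}_{ij}v_{ab}$. Conversely, this formula turns any such family into a quantum automorphism. The two constructions are mutually inverse. ∎

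Part 1 and Lemma 5 give an exact presentation of $C(\operatorname{Qut}Z)$ for every $Z$. They also give the last sentence of part 2.

For the rest of part 2, put $Z^\circ=Y[X_a^\circ]$. Choose quantum isomorphisms from $X_a$ to $X_a^\circ$ over nonzero algebras $D_a$. By Lemma 5, their block diagonal sum is a quantum isomorphism $w$ from $Z$ to $Z^\circ$ over $\bigotimes_aD_a$. It preserves the displayed partitions, so by part 1 the displayed partition of $Z^\circ$ is its Gallai partition. Hence
$$\operatorname{Qut}(Z^\circ)=(\operatorname{Qut}X_a^\circ)_a\wr_*H.$$

Quantum isomorphic graphs have monoidally equivalent quantum automorphism groups (compare [BC+]). Indeed, by Tannaka–Krein duality [Wo], the intertwiners between tensor powers of the fundamental representation are generated by the multiplication, the unit, $d$ and their adjoints. Conjugation by tensor powers of $w$ sends each expression in these generators to the same expression for $Z^\circ$. This gives bijections of intertwiner spaces respecting composition, tensor products and adjoints. Their dimensions are the moments of the main character, so part 2 follows.

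In part 3, $N_\lambda$ is the algebra of functions constant on the twin classes $T$. By Theorem A, the orthogonal projection onto $N_\lambda\otimes1$ is an intertwiner. Taking its support shows that the partition into the modules $T[X]$ is preserved. We have $T[X]^\lambda=|T|X^\lambda$, so two blocks of the same size are isomorphic. Blocks of different sizes are not quantum isomorphic. Lemma 5 completes the proof. ∎

## 5. Proof of Theorem C

Let $\mathbb W$ be the free inhomogeneous wreath product. Write $\mathcal O(\cdot)$ for Hopf \*-algebras of coefficients and $h$ for Haar states. These states are traces. For $a,b\in\Omega_i$ we have $h(v_{ab})=1/|\Omega_i|$; see [LMR]. For $x\in\mathcal O(G_i)$, in Sweedler notation,
$$\Delta(x^{(a)}v_{ab})=\sum_{c\in\Omega_i}x_{(1)}^{(a)}v_{ac}\otimes x_{(2)}^{(c)}v_{cb}.\tag{8}$$
Let $\mathcal R_a$ be the span of the $a$-th row of $v$. Let $\mathcal N_a$ be the algebra generated by $\mathcal R_a$ and the $a$-th copy of $\mathcal O(G_i)$. The Haar-preserving expectation onto $\mathcal R_a$ is
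$$E_a(y)=|\Omega_i|\sum_{b\in\Omega_i}h(yv_{ab})v_{ab}.$$

Describing the Haar state of a free wreath product through amalgamated free products is an idea of Fima and Troupel [FT]. We prove the version needed here.

**Lemma 6.** *We have $E_a(x^{(a)})=h(x)1$. The algebra $\mathcal N_a$ is free over $\mathcal R_a$ from the algebra $\mathcal M_a$ generated by $\mathcal O(H)$ and all the other copies.*

*Proof.* Start from $L^\infty(H)$. For $a=1,\dots,n$ in turn, take the tracial free product with $L^\infty(G_i)\otimes\mathcal R_a$, amalgamated over $\mathcal R_a$, where $a\in\Omega_i$. The result carries a representation of $C(\mathbb W)$, so it defines a tracial state $\phi$ on $\mathcal O(\mathbb W)$. It suffices to prove $\phi=h$, since the order is arbitrary and any given $a$ can be taken last.

We prove $(\phi\otimes\mathrm{id})\Delta=\phi(\cdot)1$ on the algebra $\mathcal O_a$ generated by $\mathcal O(H)$ and the first $a$ copies, by induction on $a$. This is clear for $a=0$.

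Let $\mathcal P$ be either $\mathcal O_{a-1}$ or $\mathcal N_a$. Then $\Delta(\mathcal P)\subset\mathcal P\otimes\mathcal O(\mathbb W)$. Invariance holds on $\mathcal P$, by induction or by (8) respectively. Let $\mathcal P^\circ$ consist of the $y\in\mathcal P$ with $\phi(yv_{ab})=0$ for all $b$. For such $y$,
$$0=(\phi\otimes\mathrm{id})\Delta(yv_{ab})=\sum_c\phi(y_{(1)}v_{ac})\,y_{(2)}v_{cb}\qquad\text{for all }b.$$
Since $v$ is invertible, this gives $\Delta(\mathcal P^\circ)\subset\mathcal P^\circ\otimes\mathcal O(\mathbb W)$.

By freeness, both $\phi$ and $(\phi\otimes\mathrm{id})\Delta$ therefore vanish on alternating products of elements of $\mathcal O_{a-1}^\circ$ and $\mathcal N_a^\circ$. These products and $\mathcal R_a$ span $\mathcal O_a$. This completes the induction, and $\phi=h$ by uniqueness of the Haar state. ∎

For the character $x$ of a representation of $G_i$, put
$$\hat x=\sum_{a\in\Omega_i}x^{(a)}v_{aa}.$$
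By (8), this is the character of a representation of $\mathbb W$. The trivial character of $G_i$ gives $\eta_i$. Let $h_*$ be the free product state in Theorem C. We prove the stronger statement
$$h(\hat x_1\cdots\hat x_k)=h_*(x_1\eta_{i_1}\cdots x_k\eta_{i_k})\tag{9}$$
for all characters $x_j$ of $G_{i_j}$.

First, if $w$ is any character of $\mathbb W$ and $a\in\Omega_i$, then
$$v_{aa}E_a(w)=h(\eta_iw)\,v_{aa}.\tag{10}$$
To see this, note that by Schur orthogonality the matrix $(h(wv_{ab}))_{a,b}$ acts as a scalar on each irreducible summand of $v$. So it commutes with $v$, and by (7) its diagonal is constant on orbits. Thus $|\Omega_i|h(wv_{aa})=h(\eta_iw)$, which is (10).

We use two facts about free cumulants relative to an expectation $E$, both from [Sp]. Mixed cumulants of free subalgebras vanish. Also, grouping the moment–cumulant formula by the block of the first letter gives
$$E(z_1\cdots z_k)=\sum_{1=j_1<\dots<j_s\le k}\kappa_s^E\big(z_{j_1}E(w_1),\dots,z_{j_{s-1}}E(w_{s-1}),z_{j_s}\big)E(w_s).\tag{11}$$
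Here $s$ varies, and $w_t$ is the product of the letters strictly between positions $j_t$ and $j_{t+1}$, with $j_{s+1}=k+1$.

We prove (9) by induction on the number of $j$ with $x_j\ne1$. If there are none, both sides equal $h(\eta_{i_1}\cdots\eta_{i_k})$. Otherwise we may assume $x_1\neq1$, by traciality. Put $i=i_1$ and fix $a\in\Omega_i$.

Apply (11) to $E_a$, with $z_1=x_1^{(a)}v_{aa}$ and $z_j=\hat x_j$ for $j>1$. If $i_j\ne i$, then $z_j\in\mathcal M_a$. If $i_j=i$, then $z_j-x_j^{(a)}v_{aa}\in\mathcal M_a$. By Lemma 6, only terms with all $i_{j_t}=i$ survive, and inside the cumulant each $z_{j_t}$ may be replaced by $x_{j_t}^{(a)}v_{aa}$.

The algebra $\mathcal R_a$ is central in $\mathcal N_a$, and $E_a(x^{(a)})=h(x)1$. So a surviving term equals
$$\kappa_s(x_{j_1},\dots,x_{j_s})\,v_{aa}\prod_{t=1}^sE_a(w_t),$$
where $\kappa_s$ is the scalar free cumulant in $\mathcal O(G_i)$. Each $w_t$ is a character of $\mathbb W$, so (10) applies. Now apply $h$ and sum over $a\in\Omega_i$, using $\sum_{a\in\Omega_i}h(v_{aa})=1$:
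$$h(\hat x_1\cdots\hat x_k)=\sum_{\substack{1=j_1<\dots<j_s\le k\\ i_{j_1}=\dots=i_{j_s}}}\kappa_s(x_{j_1},\dots,x_{j_s})\prod_{t=1}^sh(\eta_iw_t).\tag{12}$$

Next apply (11) to $h_*$ and the $2k$ letters $x_1,\eta_{i_1},\dots,x_k,\eta_{i_k}$. By freeness, the block of $x_1$ contains only letters $x_j$ with $i_j=i$. We obtain (12) with $h_*$ in place of $h$ and $x_j\eta_{i_j}$ in place of $\hat x_j$. Each word $\eta_iw_t$ has the form in (9) and has fewer nontrivial letters. The induction hypothesis now gives (9).

The main character of $\mathbb W$ is $\sum_i\hat\chi_i$, so the first assertion of Theorem C follows.

Finally, let all $G_i$ equal $G$. If $r=1$, the first assertion is (2). In general, let $m$ and $\sigma^2$ be the mean and variance of $\mu(G)$, and put $\eta=\sum_i\eta_i$. We have $h(\eta_i)=1$ and $h(\eta)=r$. By freeness, the second moments of $\mu(G\wr_*H)$ and $\mu(G)\boxtimes\mu(H)$ are respectively
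$$m^2h(\eta^2)+r\sigma^2\qquad\text{and}\qquad m^2h(\eta^2)+r^2\sigma^2.$$
So (2) forces $r=1$ or $\sigma=0$.

If $\sigma=0$, the main character of $G$ is a scalar, because $h$ is faithful on $\mathcal O(G)$. Applying the counit shows that this scalar is the number of points. Hence every diagonal entry of the magic unitary is $1$, and $G$ is trivial. Conversely, for trivial $G$ both sides of (2) are the law of $m\eta$. ∎

## References

* **[ADKRZ]** A. S. Árnadóttir, J. van Dobben de Bruyn, P. N. Kar, D. E. Roberson, P. Zeman, *Quantum Sabidussi's theorem*, arXiv:2402.12344.
* **[BB]** T. Banica, J. Bichon, *Free product formulae for quantum permutation groups*, arXiv:math/0503461.
* **[BC+]** M. Brannan, A. Chirvasitu, K. Eifler, S. Harris, V. Paulsen, X. Su, M. Wasilewski, *Bigalois extensions and the graph isomorphism game*, Comm. Math. Phys. 375 (2020).
* **[Bi]** J. Bichon, *Free wreath product by the quantum permutation group*, Algebr. Represent. Theory 7 (2004).
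* **[Ch]** A. Chassaniol, *Quantum automorphism group of the lexicographic product of finite regular graphs*, J. Algebra 456 (2016).
* **[DFKRZ]** J. van Dobben de Bruyn, A. Freslon, P. N. Kar, D. E. Roberson, P. Zeman, *Free inhomogeneous wreath product of quantum groups*, arXiv:2504.13826.
* **[DM]** E. Dobson, J. Morris, *Automorphism groups of wreath product digraphs*, Electron. J. Combin. 16 (2009).
* **[EH]** D. E. Evans, R. Høegh-Krohn, *Spectral properties of positive maps on C\*-algebras*, J. London Math. Soc. 17 (1978).
* **[ER]** A. Ehrenfeucht, G. Rozenberg, *Theory of 2-structures I, II*, Theoret. Comput. Sci. 70 (1990).
* **[FP]** P. Fima, L. Pittau, *The free wreath product of a compact quantum group by a quantum automorphism group*, arXiv:1507.06107.
* **[FT]** P. Fima, A. Troupel, *Generalized free wreath products and their operator algebras*, arXiv:2504.00596.
* **[Ga]** T. Gallai, *Transitiv orientierbare Graphen*, Acta Math. Acad. Sci. Hungar. 18 (1967).
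* **[HLPR]** I. Heinrich, M. Lichter, K. Pakhomenko, S. Raßmann, *Weisfeiler–Leman on graphs of small twin-width*, arXiv:2601.05892.
* **[LMR]** M. Lupini, L. Mančinska, D. E. Roberson, *Nonlocal games and quantum permutation groups*, J. Funct. Anal. 279 (2020).
* **[MRV]** B. Musto, D. Reutter, D. Verdon, *A compositional approach to quantum functions*, J. Math. Phys. 59 (2018).
* **[Sa]** G. Sabidussi, *The composition of graphs*, Duke Math. J. 26 (1959).
* **[SM]** R. de Santiago, A. M. McNamara, *Quantum chromatic numbers of products of quantum graphs*, arXiv:2408.11911.
* **[Sp]** R. Speicher, *Combinatorial theory of the free product with amalgamation and operator-valued free probability theory*, Mem. Amer. Math. Soc. 132 (1998).
* **[TW]** P. Tarrago, J. Wahl, *Free wreath product quantum groups and standard invariants of subfactors*, arXiv:1609.01931.
* **[Wa]** S. Wang, *Quantum symmetry groups of finite spaces*, Comm. Math. Phys. 195 (1998).
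* **[Wo]** S. L. Woronowicz, *Tannaka–Krein duality for compact matrix pseudogroups. Twisted SU(N) groups*, Invent. Math. 93 (1988).
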